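\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\uu}{\langle u\rangle}
\newcommand{\Lb}{\underline{L}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Zo}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\dv}{\operatorname{div}_\omega}

\title{Small global solutions of the $3d$ non-relativistic Vlasov-Maxwell system with anomalous decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For small compactly supported data, the charge density of the relativistic Vlasov-Maxwell system decays as $t^{-3}$. By a theorem of Glassey and Strauss, the same holds for the non-relativistic system if all the particles are slower than light. We prove that this restriction cannot be removed. We construct arbitrarily small smooth data, with compactly supported distribution function, whose solution is global and has a charge density bounded from below by a multiple of $t^{-3}\log t$ along a light ray. The loss comes from particles which travel with the radiation field. The proof combines vector field methods and the null structure of the Lorentz force with a monotonicity property of these resonant trajectories and a shooting argument.
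\end{abstract}

\tableofcontents

\section{Introduction}

We study the large time behavior of a dilute collisionless plasma governed by the non-relativistic Vlasov-Maxwell system. With the mass, the charge and the speed of light normalized to $1$, it reads
\begin{gather}
\partial_tf+v\cdot\nabla_xf+(E+v\times B)\cdot\nabla_vf=0,\label{V}\\
\partial_tE=\nabla\times B-j,\qquad \partial_tB=-\nabla\times E,\qquad \nabla\cdot E=\rho,\qquad\nabla\cdot B=0,\label{M}\\
J=(\rho,j)=\int_{\R^3}(1,v)f\,dv.\label{J}
\end{gather}
The unknowns are the distribution function $f(t,x,v)\geq0$ and the electromagnetic field $F=(E,B)(t,x)$, with $x,v\in\R^3$. In the relativistic system, the velocity $v$ is replaced by $v/\sqrt{1+|v|^2}$, so that the waves outrun every particle. In \eqref{V}-\eqref{J}, a particle can keep pace with a wave forever.

\subsection{Small data results for the Vlasov-Maxwell system}

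In the relativistic case, Glassey-Strauss \cite{GS87} proved that small compactly supported data give global solutions satisfying the estimate of free transport,
\begin{equation}\label{free}
\|\rho(t)\|_{L^\infty}\lesssim t^{-3}.
\end{equation}
The support assumptions were relaxed in \cite{Sc} and removed in \cite{B20,Wang}, and large electromagnetic fields were allowed in \cite{WY,B25}. Modified scattering and the asymptotics of $t^3\rho$ are now known as well \cite{B25,PB,Br,MPB}. Global existence for large data has been announced in \cite{OAI}.

The non-relativistic system is locally well-posed \cite{Wo,As,De} and has global weak solutions \cite{DL}. Finite time blow-up was recently announced in \cite{Blow}. For small data, the proof of \eqref{free} carries over when the initial velocities stay away from the speed of light \cite[Theorem 4]{GS87}, and so does modified scattering \cite{PB}. The restriction is needed there because the representation of the fields of \cite{GS86} contains negative powers of $1+v\cdot\omega$, with $|\omega|=1$. On the other hand, free transport satisfies \eqref{free} whatever the velocities are. To our knowledge, it was not known whether small solutions satisfy \eqref{free} without this restriction. We show that they do not, even when they are global.

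\subsection{Statement of the main result}

It is convenient to prescribe the data at $t=1$.

\begin{Def}
An initial data set is a smooth pair $(f_0,F_0)$ such that $0\leq f_0\in C_c^\infty(\R^3\times\R^3)$, $\nabla\cdot E_0=\int f_0\,dv$, $\nabla\cdot B_0=0$, and $F_0$ is a Coulomb field $(Qx/4\pi|x|^3,0)$ outside a ball.
\end{Def}

\begin{Th}\label{main}
There exist initial data sets $(f_0^\lambda,F_0)$, with $f_0^\lambda$ affine in $\lambda\in[-1,1]$, and constants $\e_0,c,C>0$ with the following property. For every $0<\e\leq\e_0$ there is $\lambda\in[-1,1]$ such that the solution of \eqref{V}-\eqref{J} equal to $(\e f_0^\lambda,\e F_0)$ at $t=1$ is smooth on $[1,+\infty[$ and satisfies the estimates below.
\begin{itemize}
\item Bounds on the support: $|v|\leq4$ and $|x-tv|\leq C(1+\log t)^2$ on the support of $f$.
\item Pointwise decay: for all $t\geq1$ and $x\in\R^3$,
$$|F|(t,x)\leq\frac{C\e}{(t+|x|)(1+|t-|x||)},\qquad \rho(t,x)\leq C\e\frac{(1+\log t)^6}{t^3}.$$
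\item Lower bound along a light ray: with $e_3=(0,0,1)$, for all sufficiently large $t$,
\begin{equation}\label{lower}
\rho(t,te_3)\geq c\,\e^2\,\frac{\log t}{t^3}.
\end{equation}
\end{itemize}
In particular, $t^3\|\rho(t)\|_{L^\infty}\to+\infty$.
\end{Th}

\begin{Rq}
The functions $\e f_0^\lambda$ are supported in a fixed compact set and the data are of size $O(\e)$ in every $C^k$ and $H^k$ norm. Hence no smallness condition in these norms implies \eqref{free}, even with a constant depending on the solution.
\end{Rq}

\begin{Rq}
Our data are axisymmetric and one parameter is tuned. We do not prove that all small data give global solutions, and this question remains open. By continuous dependence, however, for any $M>0$ all the data close enough to ours, symmetric or not, give solutions for which $t^3\|\rho(t)\|_{L^\infty}$ exceeds $M$.
\end{Rq}

\subsection{Key elements of the proof}

\subsubsection{Particles moving at the speed of light}
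Let $s=\log t$, $u=t-|x|$, and let $\zeta$ be the radial component of $x-tv$. Near the ray $x=te_3$, the characteristics of our solutions are well approximated by
$$u_s=u+\zeta,\qquad\zeta_s=-\e\,\mathbf e(u),$$
where $\e\,\mathbf e(u)/t^2$ is the radial electric field. Backward in time, $u$ quickly relaxes to $-\zeta$ and then drifts slowly. We arrange that $\mathbf e$ is positive for $|u|\geq2$, thanks to a Coulomb field, and negative for $|u|\leq1$, thanks to a pulse of radiation. An interval of values of $\zeta$ of length comparable to $\e\log t$ then flows back into a bounded set on which $f_0^\lambda$ is positive. This gives \eqref{lower}.

\subsubsection{The field of the superluminal particles}
The particles faster than light create, on the light cone, a tangential force $a(\omega)/t^2$ and a radial force $-d(\omega)\log t/t^2$, where $d$ is the divergence of $a$ on the sphere. The first one makes the angular momentum grow as $|a|\log t$. This produces a coefficient of size $\e|a|\log t/t$ in the commuted Vlasov equation, which is too large for Gr\"onwall's inequality. If $|a|\lesssim|d|$, the radial force sweeps the particles through the radiation zone fast enough to compensate (Proposition \ref{key}). The mechanism above, however, requires $d(e_3)=0$. We reconcile the two conditions by making $e_3$ a non-degenerate minimum of $d$, and we bring the minimal value to $0$ by a shooting argument in $\lambda$.

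\subsubsection{Vector fields, null structure and hierarchies}
As in \cite{FJS}, we commute the Vlasov equation with complete lifts of the vector fields of Klainerman \cite{Kl}. Although \eqref{V} is not Lorentz invariant, the lifted boosts preserve its structure. They degenerate at $|v|=1$, so we add the Galilean boosts divided by $t$. From \cite{B20} we take the joint use of the null structure of the Lorentz force, of the weight $x-tv$ and of the energy flux through light cones, as well as a hierarchy based on the number of homogeneous vector fields. These energy estimates lose powers of $t$. We recover estimates without loss because $(t\partial_t+x\cdot\nabla_x+2)F$ decays faster than $F$.

\subsection{Structure of the paper}
Sections \ref{s2} and \ref{s3} contain the basic tools and the commutation formulas. The data are constructed in Section \ref{s4}. We set up the bootstrap argument in Section \ref{s5} and derive its first consequences in Section \ref{s6}. The resonant characteristics are studied in Section \ref{s7}, and the bootstrap assumptions are improved in Section \ref{s8}. In Section \ref{s9} we choose $\lambda$ and prove \eqref{lower}.

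\section{Notations and preliminaries}\label{s2}

\subsection{Basic notations}
For $t\geq1$ we write
$$r=|x|,\quad\omega=\frac xr,\quad u=t-r,\quad\uu=\sqrt{1+u^2},\quad\kappa=\frac{\uu}t,\quad s=\log t,\quad z=x-tv,$$
as well as $L=\partial_t+\partial_r$ and $\Lb=\partial_t-\partial_r$. A vector is decomposed as $X=X_r\omega+X^\perp$. We denote by $\nabla_\omega$ and $\dv$ the gradient and the divergence on the unit sphere. We use the regions
$$\W=\{r\leq10t\},\qquad\Ba=\{t/2\leq r\leq2t\},\qquad\Zo=\Ba\cap\{|u|\leq t^{1/10}\}.$$
Note that $t^{-1}\leq\kappa\leq10$ in $\W$. The letter $Z$ stands for any of the vector fields
$$\partial_t,\quad\partial_i,\quad x_i\partial_j-x_j\partial_i,\quad t\partial_i+x_i\partial_t,\quad S=t\partial_t+x\cdot\nabla_x,$$
and $|\phi|_k=\sum_{|\gamma|\leq k}|Z^\gamma\phi|$, where $Z^\gamma$ acts on Cartesian components. We recall from \cite{Kl} that
\begin{gather}
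\uu|\nabla_{t,x}\phi|_k\lesssim|\phi|_{k+1},\qquad t|L\phi|+|\nabla_\omega\phi|\lesssim|\phi|_1,\label{vf}\\
(t+r)\uu^{1/2}|\phi|(t,x)\lesssim\big\||\phi|_2(t,\cdot)\big\|_{L^2}.\label{KS}
\end{gather}

We use the following standard local theory \cite{Wo,As,De}. An initial data set gives rise to a unique smooth solution. It can be continued as long as the support of $f$ and the $H^{18}$ norms of $f$ and $F$ remain bounded. On compact time intervals it depends continuously on the data in every $H^k$. Moreover, the solution with data $\e(f_0,F_0)$ exists on any given compact time interval if $\e$ is small and, once divided by $\e$, converges there in every $H^k$ to the \emph{linear solution}. By this we mean the solution of \eqref{M}-\eqref{J} and $\partial_tf+v\cdot\nabla_xf=0$ with data $(f_0,F_0)$.

\subsection{Basic tools for the electromagnetic field}
In this subsection, $H=(E,B)$ is any \emph{Maxwell field with current} $J$, that is, a smooth solution of \eqref{M}. We set
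$$\alpha=E^\perp+\omega\times B,\quad\ab=E^\perp-\omega\times B,\quad K=E+v\times B,\quad P=(tE+x\times B,\ tB-x\times E),$$
and we write $\alpha[H]$, $K[H]$, etc.\ when the field has to be specified. In spherical coordinates, \eqref{M} gives
\begin{gather}
\partial_r(r^2E_r)=-r\dv E^\perp+r^2\rho,\qquad\partial_r(r^2B_r)=-r\dv B^\perp,\label{n1}\\
L(r^2E_r)=-r\dv\alpha+r^2(\rho-j_r),\label{n2}\\
\Lb(r\alpha)=-\nabla_\omega E_r-\omega\times\nabla_\omega B_r-rj^\perp,\qquad L(r\ab)=\nabla_\omega E_r-\omega\times\nabla_\omega B_r-rj^\perp.\label{n3}
\end{gather}
We view $H$ as a $2$-form and denote by $\Li^\gamma H$ its Lie derivative with respect to $Z^\gamma$. It is a Maxwell field whose current is $O(|J|_{|\gamma|})$, and $\sum_{|\gamma|\leq k}|\Li^\gamma H|$ is comparable to $|H|_k$. In particular $\Li_SH=(S+2)H$ has current $(S+3)J$. Lie derivatives along rotations commute with the decomposition $(E_r,B_r,\alpha,\ab)$. The energy identity yields
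\begin{equation}\label{energy}
\|H(t)\|_{L^2}^2+\sup_{u_0\in\R}\int_{\{t'-r=u_0,\ 1\leq t'\leq t\}}\big(|\alpha|^2+E_r^2\big)\lesssim\mathcal E[H](t)^2:=\|H(1)\|^2_{L^2}+\int_1^t\!\!\int|E\cdot j|\,dx\,dt'.
\end{equation}

\begin{Lem}\label{null}
We have
\begin{equation}\label{tK}
tK=(tE+x\times B)-z\times B,\qquad t|E_r|+t|B_r|\lesssim|P|,\qquad t|\alpha|\lesssim|P|+|u||H|.
\end{equation}
Moreover, $|\nabla_xP|\lesssim|H|_1+t|J|$ in $\W$.
\end{Lem}
\begin{proof}
The first identity is immediate. The two inequalities in \eqref{tK} follow from
$$P=\big(tE_r\omega+t\alpha-u\,\omega\times B,\ \ tB_r\omega-t\,\omega\times\alpha+u\,\omega\times E\big).$$
By \eqref{vf}, the last estimate holds in $\W\setminus\Ba$, and in $\Ba$ for the angular derivatives. For $\partial_rP$ in $\Ba$, bound $u\partial_rH$ by \eqref{vf}, $t\partial_rE_r$ and $t\partial_rB_r$ by \eqref{n1}, and $2t\partial_r\alpha=tL\alpha-t\Lb\alpha$ by \eqref{vf} and \eqref{n3}.
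\end{proof}

\begin{Lem}\label{wave}
Let $H$ be a Maxwell field on $[1,T[\times\R^3$, with $H(1)$ supported in a fixed ball and with current $J$ supported in $\W$. Assume that $|H|_{k+3}+|J|_{k+3}\leq\e$ at $t=1$ and that $|J|_{k+1}\leq\e t^{-12/5}\uu^{-1}$. Then $|H|_k\lesssim\e(t+r)^{-1}\uu^{-4/3}$.
\end{Lem}
\begin{proof}
Let $\Box=\partial_t^2-\Delta$ and let $A=(A^0,\mathbf A)$ solve $\Box A=J$ with zero data. Then $H-(-\nabla A^0-\partial_t\mathbf A,\nabla\times\mathbf A)$ is a free wave with compactly supported data. Such a wave and its $Z$ derivatives are $O(\e/t)$ and supported in $|u|\lesssim1$. By \eqref{vf}, it is then enough to prove that $|A|_{k+1}\lesssim\e(t+r)^{-1}\uu^{-1/3}$.

Up to another free wave of this kind, $Z^\gamma A$ is the retarded solution $\phi$ of a wave equation with source $O(|J|_{k+1})$. The fundamental solution is positive so, as in \cite{Jo}, we may compare $\phi$ with a radial solution:
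$$r|\phi|\lesssim\e\int_1^t\int_{|r-t+t'|}^{r+t-t'}\frac{r'\,\mathbf 1_{r'\leq10t'}}{t'^{12/5}\langle t'-r'\rangle}\,dr'dt'\lesssim\e\int_{|u|}^{t+r}\frac{\log(2+\sigma)}{\langle\sigma\rangle^{7/5}}d\sigma,$$
where $\sigma=t'+r'$. The last integral is $O(\uu^{-1/3})$, and it is $O(rt^{-4/3})$ if $r\leq t/2$.
\end{proof}

\section{Vector fields and commutation formulas}\label{s3}

Let $U=(1,v)$, $\T_0=U^\mu\partial_\mu$ and $\T=\T_0+K[F]\cdot\nabla_v$. The lift of $Z=Z^\mu\partial_\mu$ is
$$\Zh=Z+V\cdot\nabla_v,\qquad V^i=\T_0(Z^i)-v_i\T_0(Z^0).$$
Translations and $S$ are unchanged, rotations act on both $x$ and $v$, and the boosts become $t\partial_i+x_i\partial_t+\partial_{v_i}-v_i\,v\cdot\nabla_v$. Below, $p$ denotes polynomials in $v$, possibly vector or matrix valued, which may vary from one occurrence to the next.

\begin{Lem}\label{lift}
For $h$ compactly supported in $v$, we have
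$$[\T_0,\Zh]=p\T_0,\qquad\Zh z=pz+p,\qquad\Zh K[H]=K[\Li_ZH]+pK[H],\qquad Z\!\int h\,dv=\int(\Zh h+ph)\,dv.$$
If $H$ has current $\int Uh\,dv$, then $\Li_ZH$ has current $\int U(\Zh h+ph)\,dv$, with $p$ scalar.
\end{Lem}
\begin{proof}
Let $c_Z=\T_0(Z^0)\in\{0,1,v_i\}$. By definition, $\Zh U^\mu=\T_0(Z^\mu)-c_ZU^\mu$, which gives $[\T_0,\Zh]=c_Z\T_0$. The second identity is checked directly; for a boost, $\Zh z=-z_iv$. Next, writing $K_i=H_{i\mu}U^\mu$,
$$\Zh K_i=(\Li_ZH)_{i\mu}U^\mu-\partial_iZ^\nu H_{\nu\mu}U^\mu-c_ZK_i,$$
and $H_{0\mu}U^\mu=-v\cdot K$ by antisymmetry. The fourth identity is an integration by parts. Finally, the current of $\Li_ZH$ is $Z(J^\mu)-J^\nu\partial_\nu Z^\mu+(\partial_\nu Z^\nu)J^\mu$. After an integration by parts, it equals $\int U^\mu\big(\Zh h+(\nabla_v\cdot V-c_Z+\partial_\nu Z^\nu)h\big)dv$.
\end{proof}

We also commute with the vector fields $D\in\{\partial_{x_i},\,Y_i\}$, where $Y_i=\partial_{x_i}+t^{-1}\partial_{v_i}$. They commute with each other, and
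\begin{equation}\label{Y}
[\T_0,Y_i]=-t^{-1}Y_i,\qquad\partial_{v_i}=t(Y_i-\partial_{x_i}).
\end{equation}

\begin{Def}
We say that $D^\mu\Zh^\beta f$ and $\partial_x^\mu\Li^\beta F$ are of type $(k,l)$ if $|\mu|+|\beta|=k$ and $|\beta|=l$. Types are ordered lexicographically. We denote by $f_{k,l}$ the sum of the absolute values of the derivatives of $f$ of type $(k,l)$, and we set
$$\K[H]=|K[H]|+t^{-1}|H|,\qquad\Lambda=t|\nabla_xK[F]|+|F|.$$
\end{Def}

\begin{Pro}\label{com}
Let $(f,F)$ be a solution with $|v|\leq4$ on the support of $f$. Then $\T f_{k,l}$ is bounded from above by a linear combination of the following terms.
\begin{itemize}
\item[(A)] $\Lambda f_{k,l}$.
\item[(B)] $t\K[H]f_{1,0}$, with $H$ of type $(k,l)$. These terms only occur if $(k,l)>(1,0)$.
\item[(C)] $t\K[H]f_{k_2,l_2}$, with $H$ of type $(k_1,l_1)$, both types less than $(k,l)$, and $k_1+k_2\leq k+1$. These terms only occur if $(k,l)>(1,0)$.
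\end{itemize}
A field $H$ of type $(k,l)$ has current $\int Uh\,dv$, where $|h|\lesssim\sum_{(k',l')\leq(k,l)}f_{k',l'}$.
\end{Pro}
\begin{proof}
By Lemma \ref{lift} and induction, $\T\Zh^\beta f$ is a sum of terms $pK[\Li^\gamma F]\cdot\nabla_v\Zh^{\beta'}f$, with $|\gamma|+|\beta'|\leq|\beta|$ and $|\beta'|<|\beta|$. Now apply $D^\mu$, use \eqref{Y}, and note that $|D^\nu(pK[H])|\lesssim\sum_{|\nu'|\leq|\nu|}\K[\partial_x^{\nu'}H]$. If $m\geq0$ is the number of $Y_i$ in $D^\mu$, then $(\T+m/t)D^\mu\Zh^\beta f$ is bounded by terms $t\K[H]f_{k_2,l_2}$, with $H$ of type $(k_1,l_1)$ and
$$k_1+k_2\leq k+1,\qquad l_1+l_2\leq l,\qquad l_2<k_2\leq k.$$
The case $(k_2,l_2)=(k,l)$ only arises in $[D^\mu,K[F]\cdot\nabla_v]$, when exactly one $D$ falls on $K[F]$. Since $t|DK[F]|\lesssim\Lambda$, it gives (A). Otherwise, $(k_1,l_1)=(k,l)$ forces $(k_2,l_2)=(1,0)$, which gives (B), and the remaining terms are of the form (C). The term $m/t$ has a favorable sign. The last statement follows from Lemma \ref{lift}.
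\end{proof}

\section{Construction of the initial data}\label{s4}

Fix a radial function $0\leq\varphi\in C_c^\infty(\{|x|<9\})$, positive on $\{|x|\leq8\}$, with $\int\varphi=1$. Given $n\in C_c^\infty(\{|v|\leq3\})$, let $F_n$ be the field of the linear solution with data
\begin{equation}\label{datan}
f_0=\varphi(x)n(v),\qquad E_0=\Big(\int n\,dv\Big)\nabla\Delta^{-1}\varphi,\qquad B_0=0.
\end{equation}
We introduce the Radon transform $\mathcal Rg(\sigma,\omega)=\int_{v\cdot\omega=\sigma}g\,dS$ and the smooth function
$$\mathcal D[n](\omega)=\frac1{4\pi}\,\partial_\sigma\mathcal R\big((1-|v|^2)n\big)(1,\omega).$$

\begin{Lem}\label{lin}
For $|u|\leq t/2$, we have $r^2E_r[F_n]=-\mathcal D[n](\omega)\log(t/\uu)+O(1)$.
\end{Lem}
\begin{proof}
From $\Box E=-\nabla\rho-\partial_tj$ we get $\Box(x\cdot E)=-(S+3)\rho+\partial_t(t\rho-x\cdot j)$. With $y=x/t$, free transport gives $J=t^{-3}(1,y)n(y)+O(t^{-4})$, and each derivative of the remainder gains a factor $t^{-1}$. Thus, with $g=(1-|y|^2)n$,
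$$\Box(x\cdot E)=t^{-3}\psi(y)+O(t^{-4}),\qquad\psi=g-\nabla\cdot(yg),$$
and the right hand side is supported in $\W$. Note that $\mathcal R\psi=-\sigma\partial_\sigma\mathcal Rg$, so that $\mathcal R\psi(1,\omega)=-4\pi\mathcal D[n](\omega)$.

At $t=1$, $x\cdot E$ is radial and $O(1/r)$, and its time derivative is compactly supported. The data therefore contribute $O(1)$ to $r\,x\cdot E=r^2E_r$. The source contributes
$$\frac r{4\pi}\int_1^t\frac1{t-t'}\int_{|x'-x|=t-t'}\Box(x\cdot E)(t',x')\,dS\,dt'.$$
For a small fixed $c>0$, the times $t'\geq ct$ contribute $O(1)$. For $t'\leq ct$, the sphere only meets the support if $|u|\lesssim t'$. After division by $t'$, the relevant part of the sphere is then $O(t'/t)$-close in $C^1$ to the plane $y\cdot\omega=1-u/t'$, and $r/(t-t')=1+O(t'/t)$. Hence
$$r^2E_r=\frac1{4\pi}\int_1^{t}\mathcal R\psi\Big(1-\frac u{t'},\omega\Big)\frac{dt'}{t'}+O(1).$$
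The result follows since $\mathcal R\psi$ is smooth and compactly supported.
\end{proof}

Let $P_l$ be the Legendre polynomials and $\eta$ a function of $|v|$. The mean of $P_l(v_3/|v|)$ over the circle $\{|v|=\varrho,\ v\cdot\omega=\sigma\}$ is $P_l(\sigma/\varrho)P_l(\omega_3)$. It follows that
\begin{equation}\label{FH}
\mathcal D\big[\eta P_l(v_3/|v|)\big](\omega)=-\frac12P_l(\omega_3)\int_1^\infty(\varrho^2-1)\eta(\varrho)P_l'(1/\varrho)\,d\varrho.
\end{equation}
In particular, $\mathcal D$ vanishes on radial functions. The data are built from four ingredients.
\begin{itemize}
\item \emph{Slow particles.} A radial function $n_{\rm s}\geq0$ supported in $|v|\leq1/2$, with $\int n_{\rm s}=8\pi$.
\item \emph{Fast particles.} A function $n_{\rm f}^\lambda\geq0$ of $(|v|,v_3)$, affine in $\lambda\in[-1,1]$ and supported in $2\leq|v|\leq3$, such that $\mathcal D[n^\lambda_{\rm f}]=(1+\lambda)P_1(\omega_3)-P_2(\omega_3)$. By \eqref{FH}, we can take $\eta\,(c_0+c_1(1+\lambda)P_1+c_2P_2)$, with $0\leq\eta\not\equiv0$ and $c_0$ large. Its integral does not depend on $\lambda$.
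\item \emph{Resonant particles.} A function $n_{\rm r}\geq0$ of $|v-e_3|$, positive at $e_3$ and supported in $|v-e_3|\leq1/10$.
\item \emph{A pulse.} The source-free Hertz field $F_{\rm p}=\big(\nabla\times\nabla\times(he_3),\,\partial_t\nabla\times(he_3)\big)$, where $h=r^{-1}(\chi(t-r)-\chi(t+r))$. Here $\chi\in C_c^\infty(\R)$ satisfies $\chi'=-2$ on $[-1,1]$ and $\chi'\geq0$ outside $[-2,2]$. For large $t$, we have $r^2E_r[F_{\rm p}]=2\omega_3(\chi'(u)+\chi(u)/r)$.
\end{itemize}
We set $n^\lambda=n_{\rm s}+\vartheta(n_{\rm f}^\lambda+\vartheta'n_{\rm r})$, where $\vartheta,\vartheta'>0$. The data $(f_0^\lambda,F_0)$ are given by \eqref{datan} with $n=n^\lambda$, after adding $F_{\rm p}(1)$ to the field. They are invariant under the orthogonal maps fixing $e_3$, with $B$ transforming as a pseudovector. By uniqueness, so are the solutions.

It remains to fix $\vartheta'$ and $\vartheta$. We have $\mathcal D[n_{\rm f}^\lambda](e_3)=\lambda$ and
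$$\mathcal D[n_{\rm f}^\lambda](\omega)-\lambda=(1-\omega_3)\Big(\frac{3\omega_3+1}2-\lambda\Big).$$
So we can fix $\vartheta'$ small, independently of $\vartheta$, such that $d^\lambda:=\mathcal D[n^\lambda]$ satisfies
\begin{equation}\label{dl}
d^\lambda(e_3)=\vartheta(\lambda-\lambda_0),\qquad d^\lambda(\omega)-d^\lambda(e_3)\geq\frac\vartheta5(1-\omega_3)\quad\text{for }\omega_3\geq\frac12,
\end{equation}
where $\lambda_0=-\vartheta'\mathcal D[n_{\rm r}](e_3)\in[-\frac12,\frac12]$. By Gauss's law, $r^2E_r[F_{n_{\rm s}}]=2$ in $\Zo$ for large $t$. By Lemma \ref{lin}, the field associated with $n^{\lambda_0}_{\rm f}+\vartheta'n_{\rm r}$ has $r^2E_r=O(1)$ in $\Zo\cap\{\omega=e_3\}$. So we can fix $\vartheta$ such that the linear solution with data $(f_0^{\lambda_0},F_0)$ satisfies, for large $t$,
\begin{equation}\label{elin}
\big|r^2E_r-2-2\chi'(u)\big|\leq\frac12\qquad\text{in }\Zo\cap\{\omega=e_3\}.
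\end{equation}

\section{Bootstrap assumptions and strategy of the proof}\label{s5}

Let $(f,F)$ be the solution with data $\e(f_0^\lambda,F_0)$. From now on, $\alpha$, $K$, $P$, etc.\ refer to $F$ unless another field is indicated. We introduce
$$G=(S+2)F,\qquad J'=(S+3)J,\qquad a(t,\omega)=t^2\alpha(t,t\omega),\qquad d(t,\omega)=\dv a(t,\omega).$$
Thus $G$ is a Maxwell field with current $J'$, and both are compactly supported at each time. The Vlasov equation can be written $(S+3)f=\nabla_x\cdot(zf)-t\nabla_v\cdot(Kf)$, so that
\begin{equation}\label{Jp}
J'=\sum_i\partial_i\int z_iUf\,dv+t\int(0,K)f\,dv.
\end{equation}
Let $C_0\geq1$ be a large constant and $\e_1=C_0\e$. The bootstrap assumptions on $[1,T[\times\R^3$ are
\begin{equation}\label{boot}
|G|_{11}<\frac{\e_1}{(t+r)\uu^{4/3}},\qquad|J'|_{11}<\frac{\e_1}{t^{12/5}\uu}.
\end{equation}
They hold near $t=1$ if $C_0$ is large. We will improve them under the additional condition
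\begin{equation}\label{H}
|a(t,\omega)|\leq C_1|d(t,\omega)|+t^{-1/3}\qquad\text{for }1\leq t<T,\ \omega_3\geq\tfrac12.
\end{equation}

\begin{Pro}\label{improve}
There exists $C_0$ such that, for any $C_1>0$, the following holds for $\e$ small enough, uniformly in $\lambda$ and $T$. If \eqref{boot} and \eqref{H} hold on $[1,T[$, then \eqref{boot} holds with $\e_1$ replaced by $\e_1/2$. If moreover $T<+\infty$, the solution extends beyond $T$.
\end{Pro}

This is proved in Sections \ref{s6}-\ref{s8}. There $\e_1$ is small, and the implicit constants do not depend on $C_0$, $C_1$, $\e$, $\lambda$ or $T$ unless stated otherwise. We write $A\lesssim t^{b+}$ if, for every $\delta>0$, we have $A\leq C_\delta t^{b+\delta}$ once $\e$ is small enough in terms of $\delta$, $C_0$ and $C_1$. The notation $A\lesssim\kappa^{0-}$ is defined likewise. In Section \ref{s9}, we will find $\lambda$ such that \eqref{H} holds as long as \eqref{boot} does.

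\section{Immediate consequences of the bootstrap assumptions}\label{s6}

In this section we only assume \eqref{boot}.

\begin{Pro}\label{decay}
We have $|F|_{11}\lesssim\e_1(t+r)^{-1}\uu^{-1}$. In $\W$, for $|\gamma|\leq10$,
\begin{equation}\label{PF}
|J|_{11}\lesssim\frac{\e_1}{t^3\kappa^{3/5}},\qquad|\nabla_xP[\Li^\gamma F]|\lesssim\frac{\e_1}{t\uu},\qquad|P[\Li^\gamma F]|\lesssim\e_1\frac{1+s}t.
\end{equation}
In $\Ba$, for $|\gamma|\leq3$,
\begin{equation}\label{PG}
r^2|E_r[G]|\lesssim\e_1\uu^{-1/3},\qquad r^2|\alpha[\Li^\gamma G]|\lesssim\e_1t^{-1/3}.
\end{equation}
Finally, for $1\leq t\leq t'<T$,
\begin{equation}\label{aconv}
\|a(t)\|_{C^3}\lesssim\e_1,\qquad\|a(t')-a(t)\|_{C^3}\lesssim\e_1t^{-1/3}.
\end{equation}
\end{Pro}
\begin{proof}
If $Z^\gamma$ contains $m\geq0$ translations, then $(S+2+m)Z^\gamma F=Z^\gamma G$ and $(S+3+m)Z^\gamma J=Z^\gamma J'$. We integrate along the ray $t'\mapsto(t',t'y)$, where $y=x/t$, and obtain
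$$t^2|F|_{11}\lesssim\frac{\e}{\langle y\rangle^2}+\frac{\e_1}{\langle y\rangle}\int_0^t\frac{dt'}{\langle t'(1-|y|)\rangle^{4/3}},\qquad t^3|J|_{11}\lesssim\e+\e_1\int_0^t\frac{t'^{-2/5}\,dt'}{\langle t'(1-|y|)\rangle}.$$
The two integrals are $O(\kappa^{-1})$ and $O(\kappa^{-3/5})$, which gives the bounds on $F$ and $J$. Lemma \ref{null} then yields the bound on $\nabla_xP[\Li^\gamma F]$, and we integrate it from $r=0$ to complete \eqref{PF}.

For $|\gamma|\leq4$, the same lemma gives $|\nabla_xP[\Li^\gamma G]|\lesssim\e_1t^{-1}\uu^{-4/3}$ in $\Ba$. Integrating from $r=t/2$ if $u\geq0$, and from $r=2t$ if $u\leq0$, we get $|P[\Li^\gamma G]|\lesssim\e_1t^{-1}\uu^{-1/3}$. By \eqref{tK}, this implies the first estimate of \eqref{PG}. Together with \eqref{n3}, it also gives, for $|\gamma|\leq3$,
$$|\Lb(r\alpha[\Li^\gamma G])|\lesssim\e_1t^{-2}\uu^{-1/3}+\e_1t^{-7/5}\uu^{-1}.$$
The second estimate of \eqref{PG} follows by integration along the incoming light ray, starting from $\{r=2t\}\cup\{t=1\}$. Since $S(r^2\alpha[F])=r^2\alpha[G]$, we deduce that $\|t\partial_ta\|_{C^3}\lesssim\e_1t^{-1/3}$, hence \eqref{aconv}.
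\end{proof}

Along a characteristic $\dot x=v$, $\dot v=K$, an index $s$ denotes the derivative $t\frac d{dt}$. We have $z_s=-t^2K$ and $(x/t)_s=-z/t$. In \eqref{tK}, the term $z\times B$ is orthogonal to $z$. Thus, as long as the characteristic lies in $\W$,
\begin{equation}\label{zs}
\big||z|_s\big|\lesssim\e_1(1+s),\qquad|\dot v|\lesssim\e_1t^{-2}(1+s+|z|).
\end{equation}
A continuity argument gives the following result.

\begin{Cor}\label{supp}
The characteristics in the support of $f$ stay in $\W$ and satisfy $|z|\lesssim(1+s)^2$, $|v-v(1)|\lesssim\e_1$ and $|v|\leq4$. In particular, $\rho\lesssim\e(1+s)^6t^{-3}$.
\end{Cor}

We now describe the field near the light cone.

\begin{Pro}\label{zone}
Let $t_1<T$ and, for $(t_1,(t_1-u)\omega)\in\Zo$, let $b(u,\omega)=-\frac12(r\ab)(t_1,(t_1-u)\omega)$. Then $|b|+|\nabla_\omega b|\lesssim\e_1\uu^{-1}$ and, in $\Zo\cap\{t\leq t_1\}$,
\begin{gather}
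t^2\alpha=a(t_1,\omega)+O(\e_1t^{-1/4}),\qquad t\,\omega\times B=b(u,\omega)+O(\e_1t^{-1/4}),\label{z1}\\
L(r^2E_r)=-\frac{d(t_1,\omega)}r+O(\e_1t^{-5/4}),\label{z2}\\
t^2E_r=-d(t_1,\omega)\log\frac t{\uu}+O(\e_1).\label{z3}
\end{gather}
\end{Pro}
\begin{proof}
The bound on $b$ is contained in Proposition \ref{decay}. By \eqref{n3}, \eqref{tK} and \eqref{PF}, we have in $\Ba$
$$|\Lb(r\alpha)|+|L(r\ab)|\lesssim\e_1t^{-7/5},\qquad r|\alpha|\lesssim\e_1(1+s)/t.$$
As $(t+r)\partial_r=S-t\Lb$, this and \eqref{PG} give $|\partial_r(r^2\alpha)|\lesssim\e_1t^{-2/5}$. Hence $r^2\alpha=a(t,\omega)+O(\e_1t^{-3/10})$ in $\Zo$, and \eqref{aconv} yields the first part of \eqref{z1}. For the second part, write $2\,\omega\times B=\alpha-\ab$ and integrate $L(r\ab)$ up to time $t_1$.

The same argument, applied after one rotation, gives $\dv(r^2\alpha)=d(t_1,\omega)+O(\e_1t^{-1/4})$. Moreover, by Corollary \ref{supp},
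$$\rho-j_r=t^{-1}\int(u+z_r)f\,dv=O(\e t^{-7/2})\qquad\text{in }\Zo.$$
So \eqref{z2} follows from \eqref{n2}. Integrating it proves \eqref{z3} for $u=0$, and then for $|u|\leq1$ because $|\partial_r(r^2E_r)|\lesssim\e_1$ by \eqref{PF}. If $|u|>1$, we use $S(r^2E_r)=r^2E_r[G]$ and \eqref{PG}, which give
\begin{equation}\label{scal}
\big|(r^2E_r)(t,x)-(r^2E_r)(\mu t,\mu x)\big|\lesssim\e_1|\mu u|^{-1/3}\qquad\text{for }|u|^{-1}\leq\mu\leq1.
\end{equation}
It remains to take $\mu=|u|^{-1}$ and to note that $(t^2-r^2)E_r=O(\e_1)$ in $\Zo$.
\end{proof}

\begin{Rq}\label{rqlin}
The linear solutions with data $(f_0^\lambda,F_0)$ satisfy $|\Zh^\beta f|\lesssim1$, $|z|\lesssim1$ on their support, and \eqref{Jp} without its last term. Hence $|J'|_{12}\lesssim t^{-3}\uu^{-1}$. By Lemma \ref{wave}, they satisfy \eqref{boot} for all time, with $\e_1$ replaced by a constant. Propositions \ref{decay} and \ref{zone}, as well as \eqref{scal}, therefore apply to them.
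\end{Rq}

\section{The resonant characteristics}\label{s7}

We write $\zeta=z_r$, $\xi=z^\perp$ and $w=u_s$. Since $tv_r=r-\zeta$, we have
\begin{equation}\label{w}
w=u+\zeta,\qquad w_s=w+\zeta_s.
\end{equation}

\begin{Lem}\label{ode}
Assume \eqref{boot}. Consider a characteristic such that $|u|+|z|\leq C(1+s)^2$ on $[t_*,t_1]$, where $t_*$ is large enough in terms of $C$. Let $\omega_1=\omega(t_1)$, $a_1=a(t_1,\omega_1)$ and $b_1=b(\cdot,\omega_1)$. Then, on $[t_*,t_1]$, the characteristic lies in $\Zo$, $|\omega-\omega_1|\lesssim(1+s)^2/t$, and
$$\xi_s=-a_1+b_1(u)u_s+O(t^{-1/5}),\qquad\zeta_s=-t^2E_r-\xi\cdot b_1(u)+O(t^{-1/5}).$$
\end{Lem}
\begin{proof}
The bound on $\omega$ follows from $\omega_s=-\xi/r$. Since $v=(1-w/t)\omega-\xi/t$,
$$-z_s=t^2K=t^2E_r\,\omega+t^2\alpha-w\,t\,\omega\times B-\xi\times tB.$$
Consequently,
$$\xi_s=-t^2\alpha+w\,t\,\omega\times B+tB_r\,\xi\times\omega+O(|z|^2/t),\qquad\zeta_s=-t^2E_r-\xi\cdot(t\,\omega\times B)+O(|z|^2/t).$$
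We conclude with \eqref{z1}, the bound $t|B_r|\lesssim\e_1(1+s)/t$, and the Lipschitz bounds on $a$ and $b$ in $\omega$.
\end{proof}

On the support of $f$, we define $q\geq0$ by $\T q=\Lambda$ and $q|_{t=1}=0$. The next result is the only place where \eqref{H} is used.

\begin{Pro}\label{key}
Assume \eqref{boot} and \eqref{H}. For every $\delta>0$, we have $q\leq\delta(1+s)$ if $\e$ is small enough.
\end{Pro}
\begin{proof}
In this proof the constants may depend on $C_1$. By \eqref{tK}, \eqref{vf} and Proposition \ref{decay},
$$t\Lambda\lesssim t|\nabla_xP|+t|F|+t|z||\nabla_xF|\lesssim\e_1\big(1+|z|\uu^{-2}\big).$$
It is therefore enough to prove that, along each characteristic in the support,
\begin{equation}\label{goal}
\int_0^{\bar s}\frac{|z|}{\uu^2}\,ds\lesssim1+\bar s\qquad\text{for all }\bar s<\log T.
\end{equation}
By Corollary \ref{supp}, the integrand is bounded when $|u|\geq1+s$. It is also bounded when $t\leq t_*$, where $t_*$ is a large constant. Let $s_1=\log t_1\leq\bar s$ be the last time at which $|u|\leq1+s$. We may assume that it exists and that $t_1>t_*$, and we only have to integrate over $[t_*,t_1]$.

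\emph{Step 1: the radial force.} From $(x/t)_s=-z/t$ we get $|u|\lesssim(1+s)^2$ on $[t_*,t_1]$, so Lemma \ref{ode} applies. Moreover $v(1)$ is close to $v(t_1)$, which is close to the unit vector $\omega_1$. Hence $v(1)$ lies in the support of $n_{\rm r}$, and the third component of $\omega_1$ is at least $1/2$. Let $d_1=d(t_1,\omega_1)$. The term $b_1(u)u_s$ is a total derivative and $|b_1|\lesssim\e_1\uu^{-1}$. Integrating the equation for $\xi$ and using \eqref{H}, we find
\begin{equation}\label{xi}
|\xi|\lesssim1+|d_1|s+\log\uu,\qquad\text{so that}\qquad|z|\lesssim|w|+\uu+|d_1|s.
\end{equation}
Then \eqref{z3} gives $\zeta_s=d_1(s-\log\uu)+O(\e_1|d_1|s)+O(1)$. Let $\sigma=\pm1$ be such that $\sigma d_1=|d_1|$. Since $\log\uu\leq s/4$, there exists $C_2$ such that, for $\e$ small,
\begin{equation}\label{mono}
\tfrac12|d_1|s-C_2\leq\sigma\zeta_s\leq2|d_1|s+C_2.
\end{equation}

\emph{Step 2: the interval where $|d_1|s\leq4C_2$.} There $|\zeta_s|\lesssim1$ so that, by \eqref{w},
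$$\Big(\frac w{\langle w\rangle}\arctan u\Big)_s=\frac{w^2}{\langle w\rangle\uu^2}+\frac{w+\zeta_s}{\langle w\rangle^3}\arctan u\geq\frac{|w|}{\uu^2}-C.$$
Hence $\int|w|\uu^{-2}ds\lesssim1+s_1$. By \eqref{xi}, this interval contributes $O(1+s_1)$ to \eqref{goal}.

\emph{Step 3: the interval $I$ where $|d_1|s\geq4C_2$.} By \eqref{w} and \eqref{mono},
$$(e^{-s}\sigma w)_s\geq\tfrac14e^{-s}|d_1|s>0.$$
So there exists $s_0\in I$ such that $\sigma w\leq0$ on $I\cap\{s<s_0\}$ and $\sigma w\geq0$ on $I\cap\{s>s_0\}$. Thus $u$ has at most two intervals of monotonicity, and $\int_I|w|\uu^{-2}ds\leq2\pi$. Now integrate the last inequality over $[s-1,s]$ if $s>s_0+1$, and over $[s,s+1]$ if $s<s_0-1$. In both cases we obtain $|d_1|s\lesssim|w(s)|$. Finally, the set $|s-s_0|\leq1$ contributes at most $2|d_1|s_1\lesssim s_1$ to $\int_I|d_1|s\uu^{-2}ds$. In view of \eqref{xi}, this proves \eqref{goal}.
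\end{proof}

Away from the light cone, the losses can be measured by $\kappa$ instead of $t$.

\begin{Cor}\label{kap}
Assume \eqref{boot} and \eqref{H}. On the support of $f$, we have $e^q\lesssim\kappa^{0-}$. The support of $f(t,x,\cdot)$ has measure $\lesssim t^{-3}\kappa^{0-}$.
\end{Cor}
\begin{proof}
Fix $(t,x)\in\W$, and let $\kappa=\kappa(t,x)$ and $\bar t=C_3\kappa^{-2}$, with $C_3\geq100$ large. If $t\leq\bar t$, both claims follow from Proposition \ref{key} and Corollary \ref{supp}. Assume that $t>\bar t$, so that $|u|\geq\kappa t/2$. At a time $t'\in[\bar t,t]$, the characteristics in the support which pass through $(t,x)$ lie in a ball of center $t'x/t$ and radius $C(1+\log t')^2$. If $C_3$ is large, this radius is at most $\kappa t'/4$. In this ball we then have $|u|\geq\kappa t'/4$, and so
$$t'|\nabla_xF|+|F|\lesssim\e_1\kappa^{-2}t'^{-2}.$$
The right hand side has integral $O(\e_1)$ over $[\bar t,t]$. Hence $q(t)\leq q(\bar t)+1$, which gives the first claim.

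Now let $\delta x$, $\delta v$ and $\delta z$ be the differences between two such characteristics, and let $m=\sup_{[\bar t,t]}|\delta z|$. Since $\delta x(t)=0$ and $\frac d{dt'}(\delta x/t')=-\delta z/t'^2$, we have $|\delta x|\leq m$ and $t'|\delta v|\leq2m$. Thus $|\frac d{dt'}\delta z|\lesssim\e_1\kappa^{-2}t'^{-2}m$, and
$$t|\delta v(t)|\leq m\leq2|\delta z(\bar t)|\lesssim(1+\log\bar t)^2.$$
This gives the second claim.
\end{proof}

\section{Improvement of the bootstrap assumptions}\label{s8}

We assume \eqref{boot} and \eqref{H}. By Proposition \ref{com}, there is a constant $C_*$ such that, for $k\leq18$,
\begin{equation}\label{duh}
\T\big(e^{-C_*q}f_{k,l}\big)\lesssim\text{terms (B) and (C)}.
\end{equation}
Recall that $e^{C_*q}\lesssim\kappa^{0-}\lesssim t^{0+}$. In particular,
\begin{equation}\label{f10}
f_{1,0}\lesssim\e\kappa^{0-}.
\end{equation}

\subsection{The lower order derivatives}
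By \eqref{tK}, Proposition \ref{decay} and Corollary \ref{supp}, we have on the support of $f$
\begin{equation}\label{Klow}
t\K[\Li^\gamma F]\lesssim t^{-1+},\qquad|\gamma|\leq10.
\end{equation}
We integrate \eqref{duh} along the characteristics. An induction on the type gives
\begin{equation}\label{flow}
f_{k,l}\lesssim\e t^{0+},\qquad k\leq10.
\end{equation}

\subsection{The energy estimates}
The null structure enters through the following lemma.

\begin{Lem}\label{flux}
For a Maxwell field $H$, let $\mathcal G[H](t)=t^{3/2}\big\|\kappa^{-1/8}\K[H]\big\|_{L^2(\operatorname{supp}f(t))}$. Then
$$\int_{\max(1,t/2)}^t\mathcal G[H](t')\,dt'\lesssim t\,\mathcal E[H](t).$$
\end{Lem}
\begin{proof}
We have $K=E_r\omega+\alpha+(v-\omega)\times B$, and $|v-\omega|\leq(|u|+|z|)/t\lesssim\kappa^{1/2}$ on the support of $f$. So $\K[H]\lesssim|E_r[H]|+|\alpha[H]|+\kappa^{1/2}|H|$. By Corollary \ref{kap},
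$$\mathcal G[H]^2\lesssim\int_{r\leq10t}\Big(\kappa^{-1/2}\big(|E_r[H]|^2+|\alpha[H]|^2\big)+|H|^2\Big)dx.$$
We integrate in time, and we foliate by the cones $u=\mathrm{const}$ for the first term. Since $\int_{|u|\leq9t}(t/\uu)^{1/2}du\lesssim t$, the estimate \eqref{energy} gives $\int_{\max(1,t/2)}^t\mathcal G[H]^2\lesssim t\,\mathcal E[H](t)^2$. We conclude by the Cauchy-Schwarz inequality.
\end{proof}

Let $X_{k,l}(t)=\|e^{-C_*q}f_{k,l}(t)\|_{L^2_{x,v}}$. Let $\mathcal E_{k,l}$ and $\mathcal G_{k,l}$ be the sums of $\mathcal E[H]$ and $\mathcal G[H]$ over the fields $H$ of type $(k,l)$.

\begin{Pro}\label{top}
For $k\leq18$, we have $\mathcal E_{k,l}\lesssim\e t^{0+}$ and $X_{k,l}\lesssim\e t^{\frac12+}$.
\end{Pro}
\begin{proof}
We proceed by induction on the type. The flow of $\T$ preserves the Lebesgue measure, so by \eqref{duh}, $X_{k,l}(t)$ is bounded by its initial value plus the time integral of the $L^2$ norms of the terms (B) and (C).

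By \eqref{f10}, the terms (B) have norm $\lesssim\e t^{-1/2}\mathcal G_{k,l}$. In a term (C), we have $k_1\leq10$ or $k_2\leq10$. By \eqref{Klow} or \eqref{flow}, its norm is then $\lesssim t^{-1+}X_{k_2,l_2}$ or $\lesssim\e t^{-\frac12+}\mathcal G_{k_1,l_1}$. Using the induction hypothesis and Lemma \ref{flux} on dyadic intervals, we get
$$X_{k,l}(t)\lesssim\e t^{\frac12+}+\e\int_1^tt'^{-1/2}\mathcal G_{k,l}\,dt'.$$
If $H$ is of type $(k,l)$, with current $\int Uh\,dv$, then $E[H]\cdot j[H]=\int v\cdot K[H]\,h\,dv$. Since $e^{C_*q}\lesssim\kappa^{-1/8}$, Proposition \ref{com} gives
$$\mathcal E_{k,l}(t)^2\lesssim\e^2+\int_1^tt'^{-3/2}\mathcal G_{k,l}\,\big(X_{k,l}+\e t'^{\frac12+}\big)\,dt'.$$
Fix $\delta>0$ and $T'<T$. Let $\mathbf E$ and $\mathbf X$ be the suprema over $[1,T']$ of $t^{-\delta}\mathcal E_{k,l}$ and $t^{-1/2-\delta}X_{k,l}$. By Lemma \ref{flux},
$$\mathbf X\leq C_\delta(\e+\e\mathbf E),\qquad\mathbf E^2\leq C_\delta\big(\e^2+\mathbf E(\mathbf X+\e)\big).$$
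For $\e$ small, this implies $\mathbf E+\mathbf X\leq C'_\delta\,\e$.
\end{proof}

\subsection{Proof of Proposition \ref{improve}}
By Proposition \ref{top} and Corollary \ref{kap}, the $L^2$ norms of $|F|_{18}$ and $t|J|_{18}$ are $\lesssim\e t^{0+}$. So \eqref{KS} gives
$$|F|_{16}+t|J|_{16}\lesssim\e t^{-1+}\uu^{-1/2}.$$
Integrating the last estimate of Lemma \ref{null} from $r=0$, we obtain $|P[\Li^\gamma F]|\lesssim\e t^{-\frac12+}$ in $\W$ for $|\gamma|\leq15$. By \eqref{tK}, we then have on the support of $f$
$$t\K[\Li^\gamma F]\lesssim t^{-\frac12+},\qquad|\gamma|\leq15.$$
We integrate \eqref{duh} along the characteristics once more. In each term (B) or (C), one of the two factors satisfies \eqref{Klow} or \eqref{flow}. By induction on the type,
$$f_{k,l}\lesssim\e t^{\frac12+},\qquad k\leq15.$$
Lemma \ref{lift} and Corollary \ref{supp} now give
$$\Big|\int z_iUf\,dv\Big|_{15}\lesssim\e t^{-\frac52+},\qquad\Big|t\int Kf\,dv\Big|_{15}\lesssim\e t^{-\frac72+}.$$
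By \eqref{Jp} and \eqref{vf}, it follows that $|J'|_{14}\lesssim\e t^{-12/5}\uu^{-1}$. Lemma \ref{wave} then yields $|G|_{11}\lesssim\e(t+r)^{-1}\uu^{-4/3}$. The constants do not depend on $C_0$ or $C_1$, so \eqref{boot} is improved if $C_0$ is large enough.

Finally, by Proposition \ref{top}, \eqref{Y} and Corollary \ref{supp}, the $H^{18}$ norms of $f$ and $F$ and the support of $f$ are bounded on bounded time intervals. The solution can therefore be continued. \qed

\section{Proof of Theorem \ref{main}}\label{s9}

The constant $C_0$ is now fixed, and the other constants may depend on it.

\subsection{Choice of the parameter and global existence}
Let $[1,T_\lambda[$ be the largest interval on which the solution exists and satisfies \eqref{boot}. By \eqref{aconv}, there exists $C_4$ such that
\begin{equation}\label{dconv}
\|d(t')-d(t)\|_{C^2}\leq C_4\,\e\,t^{-1/3},\qquad t\leq t'<T_\lambda.
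\end{equation}
Since $|a|\lesssim\e$, the condition \eqref{H} holds on any fixed bounded time interval when $\e$ is small. By Proposition \ref{improve}, $T_\lambda\to+\infty$ as $\e\to0$, uniformly in $\lambda$.

For the linear solution, we compare \eqref{z3} with Lemma \ref{lin}, using Remark \ref{rqlin}. This shows that its function $d(t)$ converges to $d^\lambda$. By \eqref{aconv}, the convergence holds in $C^2$ at the rate $t^{-1/3}$. The local theory and \eqref{dconv} then give, for each fixed $t_0$,
\begin{equation}\label{close}
\sup_{|\lambda|\leq1}\ \sup_{t_0\leq t<T_\lambda}\big\|\e^{-1}d(t)-d^\lambda\big\|_{C^2}\leq Ct_0^{-1/3}+o(1)\qquad\text{as }\e\to0.
\end{equation}
These functions are axisymmetric, so their gradients vanish at $e_3$. By \eqref{dl}, we can fix $t_0$ such that, for $\e$ small,
\begin{equation}\label{min}
d(t,\omega)-d(t,e_3)\geq\frac{\e\vartheta}{10}(1-\omega_3)\qquad\text{for }t_0\leq t<T_\lambda,\ \omega_3\geq\frac12,
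\end{equation}
and such that $\pm1\in I_\pm$, where
$$I_\pm=\big\{\lambda\in[-1,1]\ :\ \pm d(t,e_3)>2C_4\,\e\,t^{-1/3}\text{ for some }t\in[t_0,T_\lambda[\big\}.$$
The sets $I_\pm$ are open, by continuous dependence and because the inequalities in \eqref{boot} are strict. They are disjoint: by \eqref{dconv}, once one of the two inequalities holds, $d(\cdot,e_3)$ keeps its sign. As $[-1,1]$ is connected, there exists $\lambda=\lambda(\e)$ in neither set. For this value,
\begin{equation}\label{pole}
|d(t,e_3)|\leq2C_4\,\e\,t^{-1/3},\qquad t_0\leq t<T_\lambda.
\end{equation}

Let us check \eqref{H}, which is clear for $t\leq t_0$. Let $\theta$ be the polar angle. By symmetry, $a=a_\theta(t,\theta)e_\theta$, so that
$$a_\theta(t,\theta)\sin\theta=\int_0^\theta d(t,\theta')\sin\theta'\,d\theta'.$$
Using $\|d\|_{C^2}\lesssim\e$ and then \eqref{min}, we obtain for $t\geq t_0$ and $\omega_3\geq1/2$
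$$|a(t,\omega)|\lesssim|d(t,e_3)|+\e(1-\omega_3)\lesssim|d(t,e_3)|+|d(t,\omega)|.$$
By \eqref{pole}, the condition \eqref{H} holds on $[1,T_\lambda[$, with $C_1$ independent of $\e$. Proposition \ref{improve} then implies that $T_\lambda=+\infty$. Proposition \ref{decay} and Corollary \ref{supp} give all the statements of the theorem except \eqref{lower}.

\subsection{The radial field on the axis}
By \eqref{pole}, $d(t,e_3)\to0$ as $t\to+\infty$. Since $t_0$ is arbitrary in \eqref{close}, it follows from \eqref{dl} that $\lambda(\e)\to\lambda_0$ as $\e\to0$.

Letting $t_1\to+\infty$ in \eqref{z2} and integrating along $L$, we find a function $\mathbf e_\e$ on $\R$ such that
\begin{equation}\label{axis}
r^2E_r=\e\,\mathbf e_\e(u)+O(\e t^{-1/4})\qquad\text{in }\Zo\cap\{\omega=e_3\}.
\end{equation}
By \eqref{z3}, $|\mathbf e_\e|\lesssim1$. By \eqref{scal},
$$|\mathbf e_\e(u)-\mathbf e_\e(u')|\lesssim|u'|^{-1/3}\qquad\text{if }|u'|\geq1\text{ and }u/u'\geq1.$$
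The linear solution with parameter $\lambda_0$ defines a function $\mathbf e_0$ with the same properties. By \eqref{axis} and the convergence to the linear solution on compact time intervals, $\mathbf e_\e\to\mathbf e_0$ locally uniformly. By the last display, the convergence is uniform on $\R$. In view of \eqref{elin}, we have for $\e$ small
\begin{equation}\label{sign}
\mathbf e_\e(u)\geq\tfrac54\quad\text{if }|u|\geq2,\qquad\mathbf e_\e(u)\leq-\tfrac54\quad\text{if }|u|\leq1.
\end{equation}

\subsection{The lower bound}
Let $t_2=\e^{-6}$, let $t_1$ be large in terms of $\e$, and write $s_i=\log t_i$. Consider a characteristic which satisfies, at time $t_1$,
\begin{equation}\label{final}
x=t_1e_3,\qquad|\xi|\leq1,\qquad-\tfrac12\e s_1\leq\zeta\leq-\tfrac14\e s_1.
\end{equation}
We follow it backward in time. Let $[t_*,t_1]\subset[t_2,t_1]$ be the largest interval on which $|u|+|z|\leq(1+s)^2$. Lemma \ref{ode} applies there with $\omega_1=e_3$, and $a_1=0$, $b_1=0$ by symmetry. Moreover $|\nabla_\omega(r^2E_r)|\lesssim\e(1+s)$ by \eqref{PF}, so we may replace $t^2E_r$ by the value of $r^2E_r$ on the axis. By \eqref{axis},
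$$\xi_s=O(t^{-1/5}),\qquad\zeta_s=-\e\,\mathbf e_\e(u)+O(t^{-1/5}).$$
Since $t^{-1/5}\leq\e^{6/5}$, we deduce from \eqref{sign} that $|\xi|\leq2$ and
\begin{equation}\label{drift}
|\zeta_s|\leq C_5\e,\qquad\zeta_s\leq-\e\quad\text{if }|u|\geq2,\qquad\zeta_s\geq\e\quad\text{if }|u|\leq1.
\end{equation}
As $w(s_1)=\zeta(s_1)$, the equation \eqref{w} gives $|w(s)|\leq\e s_1e^{s-s_1}+C_5\e$.

Let $s_3=s_1-\log s_1$. For $s\geq s_3$, we have $|u|+|z|\lesssim1+\e s_1$, and $\zeta$ varies by at most $C_5\e\log s_1$. So $\log t_*<s_3$ and $-\frac23\e s_1\leq\zeta(s_3)\leq0$.

For $s\leq s_3$, we have $|u+\zeta|=|w|\leq1/4$. By \eqref{drift}, as $s$ decreases, $\zeta$ increases at a rate at least $\e$ while $\zeta\leq-3$, and it decreases while $|\zeta|\leq1/2$. Hence
$$-\max\Big(3,\ \tfrac23\e s_1-\e(s_3-s)\Big)\leq\zeta(s)\leq0.$$
In particular $|\zeta|\leq3+\e s$, which improves the bound defining $t_*$. Thus $t_*=t_2$. For $s_1$ large, we also get $|\zeta(s_2)|\leq3$, so that $|z(t_2)|\leq4$.

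Finally, $\e(1+s_2)^2\to0$ as $\e\to0$. By \eqref{zs} and a continuity argument, the characteristic stays in $\W$ down to $t=1$, with $|z(1)|\leq5$ and $|v(1)-v(t_1)|\lesssim\e$. Since $v(t_1)=e_3-z(t_1)/t_1$, we conclude that $|v(1)-e_3|\lesssim\e$ and $|x(1)|\leq7$. Therefore $f\geq c'\e$ on this characteristic, where $c'>0$ only depends on the choices made in Section \ref{s4}.

The velocities satisfying \eqref{final} form a set of measure $\pi\e s_1/(4t_1^3)$. Hence
$$\rho(t_1,t_1e_3)\geq\frac{\pi c'}4\,\e^2\,\frac{\log t_1}{t_1^3},$$
which is \eqref{lower}. \qed

\begin{thebibliography}{99}
\bibitem{As} K. Asano. On local solutions of the initial value problem for the Vlasov-Maxwell equation. \emph{Comm. Math. Phys.} 106 (1986).
\bibitem{B20} L. Bigorgne. Sharp asymptotic behavior of solutions of the $3d$ Vlasov-Maxwell system with small data. \emph{Comm. Math. Phys.} 376 (2020).
\bibitem{B25} L. Bigorgne. Global existence and modified scattering for the solutions to the Vlasov-Maxwell system with a small distribution function. \emph{Anal. PDE} 18 (2025).
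\bibitem{Br} E. Breton. Modified scattering for small data solutions to the Vlasov-Maxwell system: a short proof. \emph{Asymptot. Anal.} 148 (2026).
\bibitem{De} P. Degond. Local existence of solutions of the Vlasov-Maxwell equations and convergence to the Vlasov-Poisson equations for infinite light velocity. \emph{Math. Methods Appl. Sci.} 8 (1986).
\bibitem{DL} R. DiPerna and P.-L. Lions. Global weak solutions of Vlasov-Maxwell systems. \emph{Comm. Pure Appl. Math.} 42 (1989).
\bibitem{FJS} D. Fajman, J. Joudioux and J. Smulevici. A vector field method for relativistic transport equations with applications. \emph{Anal. PDE} 10 (2017).
\bibitem{GS86} R. Glassey and W. Strauss. Singularity formation in a collisionless plasma could occur only at high velocities. \emph{Arch. Rational Mech. Anal.} 92 (1986).
\bibitem{GS87} R. Glassey and W. Strauss. Absence of shocks in an initially dilute collisionless plasma. \emph{Comm. Math. Phys.} 113 (1987).
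\bibitem{Jo} F. John. Blow-up of solutions of nonlinear wave equations in three space dimensions. \emph{Manuscripta Math.} 28 (1979).
\bibitem{Kl} S. Klainerman. Uniform decay estimates and the Lorentz invariance of the classical wave equation. \emph{Comm. Pure Appl. Math.} 38 (1985).
\bibitem{MPB} G. Mattingly, S. Pankavich and J. Ben-Artzi. Sharp time decay and scattering of small data solutions to the relativistic Vlasov-Maxwell system. arXiv:2609.29013.
\bibitem{OAI} OpenAI. Global classical solutions of the three-dimensional relativistic Vlasov-Maxwell system. Preprint, 2026.
\bibitem{PB} S. Pankavich and J. Ben-Artzi. Modified scattering of solutions to the relativistic Vlasov-Maxwell system inside the light cone. arXiv:2306.11725.
\bibitem{Sc} J. Schaeffer. A small data theorem for collisionless plasma that includes high velocity particles. \emph{Indiana Univ. Math. J.} 53 (2004).
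\bibitem{Wang} X. Wang. Propagation of regularity and long time behavior of the $3D$ massive relativistic transport equation II: Vlasov-Maxwell system. \emph{Comm. Math. Phys.} 389 (2022).
\bibitem{WY} D. Wei and S. Yang. On the 3D relativistic Vlasov-Maxwell system with large Maxwell field. \emph{Comm. Math. Phys.} 383 (2021).
\bibitem{Wo} S. Wollman. An existence and uniqueness theorem for the Vlasov-Maxwell system. \emph{Comm. Pure Appl. Math.} 37 (1984).
\bibitem{Blow} Finite-time blowup in the nonrelativistic Vlasov-Maxwell system. Preprint, arXiv:2612.45070.
\end{thebibliography}

\end{document}
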